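# Confidence intervals post-model-selection for growing candidate sets: the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc, Preinerstorfer and Steinberger constructed confidence intervals that are asymptotically valid after any selection from a fixed number of possibly misspecified models. We extend their main theorem to a growing number $k$ of targets. Enlarged by an arbitrarily small factor, the intervals remain valid whenever $\log k=o(n)$, provided that linear combinations of two influence functions are sub-exponential relative to their standard deviations. The correlation structure is unrestricted. In fixed design linear regression with $p$ regressors, sub-Gaussian errors and maximal leverage $h$, all submodels can be covered as soon as $h\log p\to0$. Both ranges are optimal: beyond them, no method can in general cover with intervals of the Gaussian length.

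## 1 Introduction

Berk et al. (2013) protect confidence intervals against arbitrary model selection by covering all $k$ coefficients of all candidate models at once. Their critical value, the POSI constant $K$, is a quantile of the maximum of $k$ correlated Gaussian variables. Depending on the correlations, its order lies anywhere between $1$ and $\sqrt{\log k}$.

Bachoc, Preinerstorfer and Steinberger (2020), henceforth BPS, carried this approach over to asymptotically linear estimators and to independent, non-identically distributed data. Their main result (Theorem 2.6 with Proposition 2.7 in the arXiv version) keeps $k$ fixed, and they list growing candidate sets as an open problem. Since subset selection makes $\log k$ comparable to the number of regressors, one would like to allow $\log k=o(n)$ without giving up the Gaussian constant $K$.

We show that this is possible if $K$ is multiplied by $1+\varepsilon$, for any fixed $\varepsilon>0$.

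- Theorem 2.3 holds for arbitrary $k$ under a Lindeberg-type condition. For fixed $k$ it contains the theorem of BPS. For sub-exponential contrasts it allows $\log k=o(n)$.
- Proposition 2.4 extends the conservative sandwich variances of BPS to this setting. It also shows when their worst-case bound on $K$ can be replaced by the POSI constant of the sandwich matrix.
- Theorems 3.2 and 3.3 treat linear models fitted to data with an arbitrary mean vector. For balanced designs they allow all submodels if $p\log p=o(n)$.
- Theorem 4.1 shows that no other construction can enlarge these ranges.

Section 2 develops the general theory, Section 3 contains the applications, and Section 4 the lower bounds. Section 5 concludes. The proofs are in the appendices.

### 1.1 Related work

Growing candidate sets have been approached through central limit theorems for maxima; see Zhilova (2015), Kuchibhotla et al. (2018), and Kuchibhotla, Mukherjee and Banerjee (2018). The first two papers already observe that misspecification makes the multiplier bootstrap conservative. We use that idea in Proposition 2.4.

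The sharpest such limit theorems for unrestricted covariance that we know of are those of Chernozhukov, Chetverikov, Kato and Koike (2026); see also Lopes and Masini (2026) and Chernozhukov and Chetverikov (2026). For bounded data their error is of order $K\log(ek)\sqrt{\log(en)/n}$. Because of skewness, approximation in Kolmogorov distance fails in general once $\log k$ is of order $n^{1/3}$ (Fang and Koike, 2021; Su and Zhao, 2026).

The idea of passing this barrier by slightly inflating the critical value is due to Deng (2020), whose work on the bootstrap is the closest to ours. With his quantile in the role of $K$, his Corollary 1 requires $\log^3(nk)=o(nK^4)$. This reaches $\log k=o(n)$ for bounded data when $K\asymp\sqrt{\log k}$, but only $\log k=o(n^{1/3})$ when $K$ is bounded. For sub-Gaussian and sub-exponential data, further terms restrict that corollary to $\log k=o(n^{1/2})$ and $\log k=o(n^{1/3})$, whatever $K$ is.

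These results impose tail conditions on single coordinates. For bounded coordinates we need only $\log k=o(K\sqrt n)$, which is weaker than both conditions above and cannot be improved. The full range $\log k=o(n)$ requires an assumption beyond single coordinates (Proposition 4.2), and ours concerns pairs.

Comparison with the Gaussian maximum up to a constant factor is a classical consequence of the majorizing measure theorem (Talagrand, 1987). Our task is to bring that factor down to $1+o(1)$. We use the interpolation of Chatterjee (2005), in the Stein-kernel form of Nourdin, Peccati and Viens (2014), and truncation along a chain, which goes back at least to Ossiander (1987). A Stein kernel is created by randomly shrinking a few summands. This device is related to the zero-bias transformation (Goldstein and Reinert, 1997) and to the smooth multipliers of Koike (2021).

## 2 Inference post-model-selection: A general theory for growing candidate sets

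### 2.1 Framework and notation

The observations $y_1,\dots,y_n$ are independent with joint law $\mathbb P_n$. Each of finitely many candidate models has a target vector and an estimator. Stacking them gives $\theta^*,\hat\theta\in\mathbb R^k$. Everything, including $k$, may depend on $n$, and we mostly suppress this index.

Intervals that cover all $k$ coordinates simultaneously also cover those of the selected model, for every selection procedure. A limit statement that holds for every sequence $\mathbb P_n\in\mathbf P_n$ holds uniformly over the classes $\mathbf P_n$.

We write $K_{1-\alpha}(\Gamma)$ for the $(1-\alpha)$-quantile of $\|G\|_\infty$, where $G\sim N(0,\Gamma)$ and $\alpha\in(0,1)$ is fixed. The Loewner order is $\preceq$. The Euclidean and operator norms are $\|\cdot\|$. For a random variable, $\|\zeta\|_q$ is the $L^q$-norm, and
$$\|\zeta\|_{\psi_\gamma}=\inf\{c>0:\mathbb E\exp(|\zeta/c|^\gamma)\le2\}.$$

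As in BPS, suppose that
$$\hat\theta-\theta^*=r+\Delta,\qquad r=\sum_{i=1}^n g_i,$$
where $g_i=g_{i,n}(y_i)$ is centered and square integrable. Let $V$ be the covariance matrix of $r$. Fix a nonrandom $\Omega\succeq V$ with positive diagonal. It represents the matrix that our variance estimator estimates, and the leading case is $\Omega=V$. Put
$$D=\operatorname{diag}(\Omega)^{1/2},\quad z_i=D^{-1}g_i,\quad \Gamma=\operatorname{corr}(\Omega),\quad K=K_{1-\alpha}(\Gamma),\quad L=\log(8k).$$

### 2.2 Main assumption

Let $T=\{0,\pm e_1,\dots,\pm e_k\}$, where the $e_j$ are the standard basis vectors. Let $\mathcal V$ be the set of nonzero differences of elements of $T$. For $v\in\mathcal V$ and $\eta>0$ define
$$d(v)^2=v'\Gamma v+\frac{K^2}{L}\|v\|^2,\qquad \xi_i(v)=\frac{v'z_i}{d(v)},\qquad \xi_i^{>}(v)=\xi_i(v)\,\mathbf 1\Big\{|\xi_i(v)|>\frac{\eta}{\sqrt L}\Big\}.$$
Thus $\sum_i\mathbb E\xi_i(v)^2\le1$. With independent random signs $\chi_i$ and a constant $c_0\in(0,1]$, set
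$$\lambda_n(\eta)=\max_{v\in\mathcal V}\ \sup_{2\le q\le\max(2,c_0L)}\ \frac1{\sqrt q}\Big\|\sum_{i=1}^n\chi_i\,\xi_i^>(v)\Big\|_q .$$

**Condition 1.** (i) For some $c_0$, $\lambda_n(\eta)\to0$ for every $\eta>0$. (ii) $\|D^{-1}\Delta\|_\infty=o_P(K)$.

For $q=2$ the squared norm in $\lambda_n$ is the usual Lindeberg sum. Part (i) lowers the truncation level by the factor $\sqrt L$ and looks at moments up to order $c_0L$. It involves only two coordinates at a time. Part (ii) compares the remainder with the length of the intervals, so the standardized remainder need not vanish.

The key to our results is the following finite sample bound.

**Lemma 2.1.** Let $G_V\sim N(0,D^{-1}VD^{-1})$. For every $\eta\in(0,1)$, the Lévy distance between the laws of $\|D^{-1}r\|_\infty/K$ and $\|G_V\|_\infty/K$ is at most $C(\sqrt\eta+\lambda_n(\eta))^{1/6}$. The constant $C$ depends only on $\alpha$ and $c_0$.

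#### 2.2.1 Checking Condition 1

For variance estimation we shall also refer to the property
$$\max_{v\in\mathcal V}\sum_{i=1}^n\xi_i^>(v)^2=o_P(1)\quad\text{for every }\eta>0.\tag{2.1}$$

**Proposition 2.2.** Condition 1(i) holds in each of the following cases.

- **(a)** $k$ is bounded and every coordinate of $r$ satisfies Lindeberg's condition.
- **(b)** $\max_i\|z_i\|_\infty\le b_n$ for constants $b_n$ with $b_nL=o(K)$.
- **(c)** For fixed $\gamma\in(0,2]$ and $\tau<\infty$, all $i$, and all $v\in\mathbb R^k$ with at most two nonzero entries,
$$\|v'g_i\|_{\psi_\gamma}\le\tau\sqrt{v'\Omega v/n}.\tag{2.2}$$
Moreover, $\log k=o(n)$ if $\gamma\ge1$, and $\log k=o(n^{\gamma/(2-\gamma)})$ if $\gamma<1$.

Property (2.1) holds in cases (a) and (b), and in case (c) with $\gamma=2$.

By (a), Condition 1 of BPS implies ours.

### 2.3 Confidence intervals post-model-selection

**Theorem 2.3.** Suppose Condition 1 holds and let $\varepsilon\in(0,1)$. Let $\hat s_1,\dots,\hat s_k,\hat K\ge0$ be statistics such that the ratios $Q_j=\hat K\hat s_j/(K\sqrt{\Omega_{jj}})$ satisfy
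$$\min_{j\le k}Q_j\ge1-o_P(1).\tag{2.3}$$
Define $\mathrm{CI}_j=\hat\theta_j\pm(1+\varepsilon)\hat K\hat s_j$. Then
$$\liminf_{n\to\infty}\mathbb P_n\big(\theta_j^*\in\mathrm{CI}_j\text{ for all }j\le k\big)\ge1-\alpha.\tag{2.4}$$
In particular, the intervals are valid after every measurable model selection procedure. If $k$ is bounded, one may take $\varepsilon=0$.

Conversely, suppose that $\Omega=V$ and $\max_jQ_j\le1+o_P(1)$. If $1+\varepsilon$ is replaced by $1-\varepsilon$, the probability in (2.4) has limit superior strictly less than $1-\alpha$.

To construct $\hat s_j$ and $\hat K$, suppose as in BPS that we observe
$$\tilde g_i=g_i+a_i+\rho_i .$$
The $a_i$ are unknown nonrandom biases caused by misspecification, and the $\rho_i$ are estimation errors. Let $\tilde S=\sum_i\tilde g_i\tilde g_i'$ and $\hat s_j^2=\tilde S_{jj}$.

**Proposition 2.4.**

**(i)** Suppose Condition 1 holds with $\Omega=V$, and $\max_j\sum_i(e_j'\rho_i)^2/V_{jj}=o_P(1)$. Then (2.3) holds for arbitrary $a_i$ and every $\hat K\ge K$. This includes the upper bound $B_\alpha$ used by BPS.

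**(ii)** Suppose Condition 1 holds with $\Omega=V+\sum_ia_ia_i'$, and
$$\max_{v\in\mathcal V}\ d(v)^{-2}\sum_i(v'D^{-1}\rho_i)^2=o_P(1).$$
Let $\hat K=K_{1-\alpha}(\operatorname{corr}\tilde S)$. If all $a_i$ vanish, then (2.3) holds. If (2.1) holds, then $\max_j|Q_j-1|=o_P(1)$ for arbitrary $a_i$.

## 3 Applications

Let $X$ be a nonrandom $n\times p$ matrix. Let $\mathcal I$ be a family of nonempty sets $M\subseteq\{1,\dots,p\}$ for which the submatrix $X[M]$ has full column rank. Both may depend on $n$, and $p>n$ is allowed.

Write $y=\mu+u$ with $\mu=\mathbb Ey$. Stack the matrices $(X[M]'X[M])^{-1}X[M]'$, $M\in\mathcal I$, into the $k\times n$ matrix $\mathbf A$. The least squares estimators and their targets are $\hat\beta=\mathbf Ay$ and $\beta^*=\mathbf A\mu$.

Let $\mathbf P_n^{\rm het}(\tau)$ be the set of laws with arbitrary $\mu$ and independent errors whose variances $\sigma_i^2>0$ satisfy $\max_i\|u_i\|_{\psi_2}\le\tau\min_i\sigma_i$. Let $\mathbf P_n^{\rm lm}(\tau)$ be the subset with equal variances. For fixed $p$, BPS need only $2+\delta$ moments.

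Denote by $P$ the orthogonal projection onto the column span of $X$.

**Condition XA.** $h\log(2p)\to0$, where $h=\max_iP_{ii}$.

**Condition XB.** $\omega\to0$, where $\omega$ is the largest value of $\sum_{i\in I}c_i^2$ over all $I\subseteq\{1,\dots,n\}$ with $|I|\le L$, all $M_1,M_2\in\mathcal I$, and all unit vectors $c$ in the span of $X[M_1\cup M_2]$.

**Remark 3.1.** Condition XA does not involve $\mathcal I$. If $h=O(p/n)$, it holds when $p\log p=o(n)$. Condition XB covers sparse selection. Let the rows of $X$ be i.i.d. centered Gaussian with any nonsingular covariance matrix, and let $\mathcal I$ consist of all models of size at most $\bar m\le p$. Then XB holds almost surely if $\bar m\log(ep/\bar m)=o(n)$. For all submodels this reads $p=o(n)$.

### 3.1 Fitting fixed design linear models to homoskedastic data

Let $M(j)$ be the model to which coordinate $j$ belongs. Let $\hat\sigma_M^2$ be the residual sum of squares in model $M$ divided by $n-|M|$. Apart from the factor $1+\varepsilon$, the following intervals are those of BPS, Theorem 3.2:
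$$\mathrm{CI}_j^{\rm lm}=\hat\beta_j\pm(1+\varepsilon)\,\hat\sigma_{M(j)}\sqrt{(\mathbf{AA}')_{jj}}\;K_{1-\alpha}(\operatorname{corr}\mathbf{AA}').$$

**Theorem 3.2.** If XA or XB holds, then for all $\varepsilon>0$ and $\tau$,
$$\liminf_{n\to\infty}\ \inf_{\mathbb P_n\in\mathbf P_n^{\rm lm}(\tau)}\mathbb P_n\big(\beta_j^*\in\mathrm{CI}_j^{\rm lm}\text{ for all }j\le k\big)\ge1-\alpha .$$

### 3.2 Fitting fixed design linear models to heteroskedastic data

Here we use the residuals $\hat u=(I-P)y$ of the full model. Put $\tilde S=\mathbf A\operatorname{diag}(\hat u_1^2,\dots,\hat u_n^2)\mathbf A'$ and
$$\mathrm{CI}_j^{\rm het}=\hat\beta_j\pm(1+\varepsilon)\sqrt{\tilde S_{jj}}\;K_{1-\alpha}(\operatorname{corr}\tilde S).$$

**Theorem 3.3.** If XA holds, then for all $\varepsilon>0$ and $\tau$,
$$\liminf_{n\to\infty}\ \inf_{\mathbb P_n\in\mathbf P_n^{\rm het}(\tau)}\mathbb P_n\big(\beta_j^*\in\mathrm{CI}_j^{\rm het}\text{ for all }j\le k\big)\ge1-\alpha .$$
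If $P\mu=\mu$, the half-lengths equal $(1+\varepsilon+o_P(1))\sqrt{V_{jj}}\,K_{1-\alpha}(\operatorname{corr}V)$ uniformly in $j$, where $V$ is the covariance matrix of $\hat\beta$.

## 4 Optimality of the ranges

Consider the one-way layout with $p$ groups of size $m$, and let $\mathcal I$ contain only the full model. Then $h=1/m$ and $\omega=\min(1,\lfloor L\rfloor/m)$. For unit error variance the Gaussian intervals have length $2K/\sqrt m$.

**Theorem 4.1.** Let $m\to\infty$ and $(\log p)/m\to c\in(0,\infty)$. Let $\varepsilon>0$ satisfy $(1+\varepsilon)^2<(e^{2c}-1)/(2c)$. There is $\tau$ such that, for any data-dependent intervals $C_1,\dots,C_p$,
$$\inf_{\mathbb P_n}\mathbb P_n\Big(\beta_j^*\in C_j\text{ and }|C_j|\le2(1+\varepsilon)K/\sqrt m\text{ for all }j\Big)\to0 .$$
The infimum runs over the laws in $\mathbf P_n^{\rm lm}(\tau)$ that are correctly specified and have unit variance.

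Hence the limit $0$ in XA and XB cannot be replaced by any positive constant. The data in the proof can also be read as $m$ i.i.d. vectors in $\mathbb R^p$ with independent bounded coordinates. They then satisfy (2.2) with $\gamma=2$ and sample size $m$. So the range $\log k=o(n)$ cannot be enlarged by any method either.

The other restrictions in Section 2 are also needed. In the following examples $\Delta=\rho_i=0$.

**Proposition 4.2.**

**(i)** For each $c>0$ there is an array with $\Omega=V$, $\|z_i\|_\infty=n^{-1/2}$, bounded $K$ and $\log k\sim c\sqrt n$, for which (2.4) with $Q_j=1$ fails for small $\varepsilon$.

**(ii)** If $\gamma<1$ and $(\log k)/n^{\gamma/(2-\gamma)}\to\infty$, then (2.2) does not imply (2.4) with $Q_j=1$.

**(iii)** For nonzero biases, (2.1) cannot be dropped from Proposition 2.4(ii), even if (2.2) holds with $\gamma=1$ and $\log k=o(n)$.

## 5 Conclusion

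After an arbitrarily small enlargement, Gaussian POSI constants remain valid throughout the range $\log k=o(n)$, and this range is best possible. We have not determined how fast $\varepsilon$ may tend to zero, and the exponent in Lemma 2.1 is not optimized. Dependent data, heteroskedastic errors under XB, and the verification of Condition 1(ii) for binary regression in growing dimension are not treated here.

## Appendix A: Auxiliary results

Constants $C$ may change from line to line and depend only on $\alpha,c_0,\gamma,\tau$. We use Anderson's (1955) inequality: if $\Sigma_1\preceq\Sigma_2$, then $N(0,\Sigma_1)$ gives every symmetric convex set at least as much mass as $N(0,\Sigma_2)$.

**Lemma A.1.** Let $G\sim N(0,\Gamma)$ and $F(x)=\mathbb P(\|G\|_\infty\le xK)$. Then $1/C\le K\le C\sqrt L$ and $\mathbb E\|G\|_\infty\le CK$. For $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$, depending only on $\varepsilon$ and $\alpha$, with
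$$F(1-\varepsilon)+c_\varepsilon\le1-\alpha\le F(1+\varepsilon)-c_\varepsilon .$$

*Proof.* We have $\Phi^{-1}(1-\alpha/2)\le K\le\mathbb E\|G\|_\infty/\alpha\le\sqrt{2L}/\alpha$. Gaussian concentration gives $\mathbb E\|G\|_\infty\le K+C\le CK$. By Markov's inequality, $F(C_1)\ge1-\alpha/2$ for a constant $C_1\ge2$. Also $F(1)=1-\alpha$, and $\log F$ is concave because Gaussian measures are log-concave. So the slopes of $\log F$ over $[1-\varepsilon,1]$ and $[1,1+\varepsilon]$ are at least its slope over $[1,C_1]$, which is bounded away from zero. ∎

We need Bernstein's inequality in a form that uses only finitely many moments.

**Lemma A.2.** Let $q\ge2$. Let $\zeta_i$ be independent and centered, with $\sum_i\mathbb E|\zeta_i|^m\le m!\,\sigma^2b^{m-2}$ for all integers $2\le m\le q+2$. Then $\|\sum_i\zeta_i\|_q\le C(\sigma\sqrt q+bq)$.

*Proof.* Round $q$ up to an even integer and let $1/x=2b+\sigma/\sqrt q$. Expanding the power gives
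$$\frac{x^q}{q!}\mathbb E\Big(\sum_i\zeta_i\Big)^q\le\prod_i\Big(1+\sum_{m=2}^q\frac{x^m\mathbb E|\zeta_i|^m}{m!}\Big)\le e^{2x^2\sigma^2}\le e^{2q}.\qquad∎$$

For random variables $U,U'$ define the one-sided Lévy distance
$$\mathcal L(U,U')=\inf\{\epsilon>0:\ \mathbb P(U>x+\epsilon K)\le\mathbb P(U'>x)+\epsilon\ \text{ for all }x\}.$$
It satisfies the triangle inequality. By Markov's inequality,
$$\mathcal L(U,U')^2\le\mathbb E(U-U')_+/K.\tag{A.1}$$

An integrable random symmetric matrix $\mathsf S$ is a *Stein matrix* for an integrable random vector $Y$ if
$$\mathbb E\,Y'\nabla f(Y)=\mathbb E\langle\mathsf S,\nabla^2f(Y)\rangle$$
for all smooth $f$ with bounded first and second derivatives. The covariance matrix of a centered Gaussian vector is a Stein matrix for it. For a fixed matrix $B$, the vector $BY$ has Stein matrix $B\mathsf SB'$. For a symmetric matrix $A$ write $A[s,t]=A_{ss}+A_{tt}-2A_{st}$.

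**Lemma A.3.** Let $Y$, $G\sim N(0,\Sigma)$ and $H\sim N(0,\Lambda)$ be indexed by the same finite set, with $\mathbb E\|H\|_\infty\le CK$. Let $\mathsf S$ be a Stein matrix for $Y$ and put $A=\mathsf S-\Sigma$. Suppose that a random variable $R\ge0$ satisfies
$$|A_{tt}|\le RK^2\quad\text{and}\quad A[s,t]\le R\,\Lambda[s,t]\qquad\text{for all }s,t.$$
Then $\mathcal L(\max_tY_t,\max_tG_t)\le C(\mathbb ER)^{1/6}$. If the hypothesis holds for $-A$, the conclusion holds with $Y$ and $G$ interchanged.

*Proof.* By scaling take $K=1$. We may assume $0<\bar R:=\mathbb ER\le1$. Take $G$, $H$ and $(Y,\mathsf S,R)$ independent. Let $\phi$ be a logistic distribution function with scale $\vartheta$, so that $0<\phi'\le1/\vartheta$ and $|\phi''|\le\phi'/\vartheta$. For $\beta\ge1/\vartheta$ put
$$f(y)=\phi\Big(\beta^{-1}\log\sum_te^{\beta y_t}\Big),\qquad p_t=\frac{e^{\beta y_t}}{\sum_se^{\beta y_s}}.$$
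For every symmetric $B$, differentiation gives
$$\langle B,\nabla^2f\rangle=\phi''\sum_tp_tB_{tt}+\tfrac12(\beta\phi'-\phi'')\sum_{s,t}p_sp_tB[s,t].$$
Here $\beta\phi'-\phi''\ge0$. Take $B=A-R\Lambda$ and note that $\Lambda_{tt}\le C$. This yields
$$\langle A,\nabla^2f\rangle\le R\langle\Lambda,\nabla^2f\rangle+CR/\vartheta^2.\tag{A.2}$$
For every fixed $y$ and $\delta>0$, Gaussian integration by parts and $\|\nabla f\|_1\le1/\vartheta$ give
$$\mathbb E\langle\Lambda,\nabla^2f(y+\delta H)\rangle=\delta^{-1}\mathbb E\,H'\nabla f(y+\delta H)\le C/(\delta\vartheta).\tag{A.3}$$
This bound depends neither on $\beta$ nor on the dimension.

Let $Z_u=\sqrt u\,Y+\sqrt{1-u}\,G+\delta H$ for $0<u<1$. The Stein identities for $Y$ and $G$, followed by (A.2) and (A.3), give
$$\frac d{du}\mathbb Ef(Z_u)=\tfrac12\mathbb E\langle A,\nabla^2f(Z_u)\rangle\le C\bar R\Big(\frac1{\delta\vartheta}+\frac1{\vartheta^2}\Big).$$
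Integrate over $u$, remove $\delta H$ at a cost of $C\delta/\vartheta$, and let $\beta\to\infty$. With $\delta=\bar R^{1/2}$ and $\vartheta=\bar R^{1/3}$ we obtain
$$\mathbb E\phi(\max_tY_t)-\mathbb E\phi(\max_tG_t)\le C\bar R^{1/6}.$$
Finally let $\epsilon=\bar R^{1/6}$ and center $\phi$ at $x+\epsilon/2$. Since $e^{-\epsilon/(2\vartheta)}\le2\epsilon$, we have $\mathbf 1_{(x+\epsilon,\infty)}-2\epsilon\le\phi\le\mathbf 1_{(x,\infty)}+2\epsilon$. The first claim follows. For the second, bound the negative of the derivative in the same way. ∎

A sum of independent vectors need not have a Stein matrix. It acquires one when a small fraction of the summands is shrunk.

**Lemma A.4.** Let $x_i$ be independent, centered, square integrable vectors and let $\eta\in(0,1)$. Independently, let $W_i$ be i.i.d., equal to $1$ with probability $1-\eta$ and uniform on $(0,1)$ otherwise. There is a function $0\le\kappa\le1/\eta$ with $1-\eta\le\mathbb E\kappa(W_1)\le1$ such that $\sum_i\kappa(W_i)x_ix_i'$ is a Stein matrix for $Y=\sum_iW_ix_i$.

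*Proof.* Put $\kappa(w)=\eta^{-1}\mathbb E[W_1\mathbf 1\{W_1>w\}]$ for $w\in[0,1]$, so that $\kappa(1)=0$. For $\varphi\in C^1[0,1]$, Fubini's theorem gives
$$\mathbb E\big[W_1(\varphi(W_1)-\varphi(0))\big]=\eta\int_0^1\kappa\varphi'=\mathbb E[\kappa(W_1)\varphi'(W_1)].$$
In particular $\mathbb E\kappa(W_1)=\mathbb EW_1^2$. Apply the identity, conditionally on everything but $W_i$, to
$$\varphi(w)=x_i'\nabla f\Big(wx_i+\sum_{l\ne i}W_lx_l\Big).$$
The term $W_i\varphi(0)$ has mean zero, because $x_i$ is centered and independent of the rest. Now sum over $i$. ∎

**Lemma A.5.** There is a set of at most $Ce^{2L}$ nodes $\nu$ with the following properties. Each node carries a radius $r_\nu>0$ and a vector $v_\nu\in\mathcal V\cup\{0\}$ with $d(v_\nu)\le6r_\nu$. Each $t\in T$ is assigned a set $[t]$ of nodes, and:

1. $t=\sum_{\nu\in[t]}v_\nu$ and $\sum_{\nu\in[t]}r_\nu\le CK$.
2. $\big(\sum_{\nu\in[s]\triangle[t]}r_\nu\big)^2\le8\sum_{\nu\in[s]\triangle[t]}r_\nu^2$.
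3. If random variables $U_\nu$ satisfy $\|U_\nu\|_q\le b\,r_\nu\sqrt q$ for $2\le q\le\max(2,c_0L)$, then $\mathbb E\max_t\sum_{\nu\in[t]}|U_\nu|\le CbK$.

*Proof.* The metric $d(s-t)$ on $T$ is the canonical metric of the process $t'\bar G$, where $\bar G\sim N(0,\Gamma+K^2I/L)$. By Lemma A.1, $\mathbb E\|\bar G\|_\infty\le CK$ and the diameter $r_0$ of $T$ is at most $C$. The majorizing measure theorem (Talagrand, 1987) provides a probability measure $\mathfrak m$ on $T$ with
$$\max_t\int_0^\infty\sqrt{\log\big(1/\mathfrak m(B(t,x))\big)}\,dx\le C\,\mathbb E\max_tt'\bar G\le CK,\tag{A.4}$$
where $B(t,x)$ is the closed ball. Let $r_l=2^{-l}r_0$, and let $l^*$ be the first $l$ with $2r_l<K/\sqrt L$. Then $l^*\le CL$.

For $1\le l\le l^*$, go through $T$ in order of decreasing $\mathfrak m(B(t,r_l))$. Keep a point if its distance from all points kept earlier exceeds $2r_l$. Let $\pi_l(t)$ be the first kept point within $2r_l$ of $t$, and let $N_l(t)$ be its rank among the kept points. The $r_l$-balls around the first $N_l(t)$ kept points are disjoint, and each has mass at least $\mathfrak m(B(t,r_l))$. Hence
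$$N_l(t)\le1/\mathfrak m(B(t,r_l)).$$
Distinct points of $T$ are at distance at least $K/\sqrt L$, so $\pi_{l^*}(t)=t$. Put $\pi_0(t)=0$.

Let $[t]$ consist of the sequences $\nu=(\pi_1(t),\dots,\pi_l(t))$ for $1\le l\le l^*$, with $r_\nu=r_l$ and $v_\nu=\pi_l(t)-\pi_{l-1}(t)$. There are at most $l^*e^L$ nodes. The bound $d(v_\nu)\le6r_\nu$ and property 1 are immediate. For $s\ne t$, the set $[s]\triangle[t]$ consists of two nodes at every level from some level on. Summing a geometric series gives property 2.

For property 3 put $q_\nu=\min\{2L,\ 2\sum_{j\le l}\log(3N_j(t))\}$. This depends only on $\nu$ and is at least $2$. We have
$$\sum_\nu e^{-q_\nu}\le l^*e^{-L}+\sum_{l\ge1}\Big(\sum_{N\ge1}(3N)^{-2}\Big)^l\le C .$$
Interchanging the order of summation and using (A.4),
$$\sum_{\nu\in[t]}r_\nu\sqrt{q_\nu}\le C\sum_{j}r_j\sqrt{\log(3N_j(t))}\le CK.$$
Markov's inequality with exponent $\max(2,c_0q_\nu/2)$ gives, for $x\ge1$,
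$$\mathbb P\big(|U_\nu|>xe^{2/c_0}b\,r_\nu\sqrt{q_\nu}\big)\le x^{-2}e^{-q_\nu}.$$
A union bound and integration over $x$ yield $\mathbb E\max_\nu|U_\nu|/(r_\nu\sqrt{q_\nu})\le Cb$. Property 3 follows. ∎

## Appendix B: Proofs for Section 2

Write $\xi_i^\le=\xi_i-\xi_i^>$. Taking $q=2$ in the definition of $\lambda_n$ gives
$$\sum_i\mathbb E\,\xi_i^>(v)^2\le2\lambda_n(\eta)^2.\tag{B.1}$$
We also use that $\mathbb E\max|U|\le C\max\|U\|_L$ for any family of at most $Ce^{4L}$ random variables.

### B.1 Proof of Lemma 2.1

We may assume $\lambda:=\lambda_n(\eta)\le1$. For each node of Lemma A.5 put
$$x_{i\nu}=d(v_\nu)\big(\xi_i^\le(v_\nu)-\mathbb E\xi_i^\le(v_\nu)\big),\qquad \bar x_{i\nu}=v_\nu'z_i-x_{i\nu},$$
where both are zero if $v_\nu=0$. Then
$$|x_{i\nu}|\le\frac{C\eta r_\nu}{\sqrt L},\qquad\sum_i\mathbb Ex_{i\nu}^2\le Cr_\nu^2,\qquad\sum_i\mathbb E\bar x_{i\nu}^2\le C\lambda^2r_\nu^2.\tag{B.2}$$
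Define $x_i\in\mathbb R^T$ by $x_i(t)=\sum_{\nu\in[t]}x_{i\nu}$. Let $Y=\sum_iW_ix_i$, with the Stein matrix $\mathsf S$ of Lemma A.4.

*Step 1: $Y$ is close to the original sum.* We have $t'D^{-1}r-Y_t=\sum_{\nu\in[t]}U_\nu$, where
$$U_\nu=\sum_i\bar x_{i\nu}+\sum_i(1-W_i)x_{i\nu}.$$
Let $2\le q\le\max(2,c_0L)$, so that $q\le L$. By symmetrization, the first sum has $L^q$-norm at most $12\lambda r_\nu\sqrt q$. The second has variance at most $C\eta r_\nu^2$. By (B.2) and Lemma A.2, its $L^q$-norm is at most $C\sqrt\eta\,r_\nu\sqrt q$. Property 3 now gives
$$\mathbb E\big|\,\|D^{-1}r\|_\infty-\max_tY_t\,\big|\le C(\sqrt\eta+\lambda)K.\tag{B.3}$$

*Step 2: the Stein matrix concentrates.* For two nodes put
$$E_{\nu\nu'}=\sum_i\Big(\kappa(W_i)x_{i\nu}x_{i\nu'}-\mathbb E[(v_\nu'z_i)(v_{\nu'}'z_i)]\Big),\qquad R=\max_{\nu,\nu'}\frac{|E_{\nu\nu'}|}{r_\nu r_{\nu'}}.$$
By (B.2) and the Cauchy–Schwarz inequality, $|\mathbb EE_{\nu\nu'}|\le C(\eta+\lambda)r_\nu r_{\nu'}$.

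The variables $\kappa(W_i)x_{i\nu}x_{i\nu'}/(r_\nu r_{\nu'})$ are bounded by $C\eta/L$. Since $\mathbb E\kappa(W_i)^2\le1/\eta$, their variances sum to at most $C\eta/L$. Lemma A.2 bounds the $L^q$-norm of their centered sum, for $q=L$, by $C\sqrt\eta$. There are at most $Ce^{4L}$ pairs of nodes, so
$$\mathbb ER\le C(\sqrt\eta+\lambda).$$

*Step 3: comparison.* Let $H_t=\sum_{\nu\in[t]}r_\nu Z_\nu$, with independent standard normal $Z_\nu$. Property 3 gives $\mathbb E\|H\|_\infty\le CK$. The covariance matrix $\Lambda$ of $H$ satisfies $\Lambda[s,t]=\sum_{\nu\in[s]\triangle[t]}r_\nu^2$.

Let $\Sigma$ be the covariance matrix of $(t'G_V)_{t\in T}$, and let $A=\mathsf S-\Sigma$. Then $A_{st}=\sum_{\nu\in[s],\nu'\in[t]}E_{\nu\nu'}$. Nodes common to $[s]$ and $[t]$ cancel in $A[s,t]$. Properties 1 and 2 therefore give
$$|A_{tt}|\le CRK^2,\qquad|A[s,t]|\le R\Big(\sum_{\nu\in[s]\triangle[t]}r_\nu\Big)^2\le8R\,\Lambda[s,t].$$
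Apply Lemma A.3 in both directions, and combine it with (B.3) and (A.1). ∎

### B.2 Proof of Proposition 2.2

(a) Choose $c_0$ with $c_0L\le2$, so that only $q=2$ occurs. The numbers $d(v)$ are bounded away from zero. Lindeberg's condition passes to sums of two coordinates, since
$$(a+b)^2\mathbf 1\{|a+b|>2x\}\le4a^2\mathbf 1\{|a|>x\}+4b^2\mathbf 1\{|b|>x\}.$$
Property (2.1) follows from Markov's inequality.

(b) We have $|\xi_i(v)|\le2b_n\sqrt L/K=o(L^{-1/2})$. So all $\xi_i^>(v)$ eventually vanish.

(c) Since $\|\sqrt n\,\xi_i(v)\|_{\psi_\gamma}\le\tau$ and $n/L\to\infty$, we have
$$\delta_n:=\max_{i,v}\mathbb P\big(|\xi_i(v)|>\eta/\sqrt L\big)^{1/2}\to0.$$
Let $\bar\gamma=\min(\gamma,1)$. For $2\le m\le q+2$, the Cauchy–Schwarz inequality gives
$$\sum_i\mathbb E|\xi_i^>(v)|^m\le n^{1-m/2}\delta_nC^m(m!)^{1/\bar\gamma}\le m!\,C\delta_n\big(Cq^{1/\bar\gamma-1}/\sqrt n\big)^{m-2}.$$
By Lemma A.2, $\lambda_n(\eta)\le C\big(\sqrt{\delta_n}+L^{1/\bar\gamma-1/2}/\sqrt n\big)\to0$.

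If $\gamma=2$, then $\mathbb E\exp\big(n\xi_i^>(v)^2/(2\tau^2)\big)\le1+\sqrt2\delta_n$. As $|\mathcal V|\le e^{2L}$, Jensen's inequality bounds the mean of the maximum in (2.1) by $2\tau^2(2L/n+\sqrt2\delta_n)\to0$. ∎

### B.3 Proof of Theorem 2.3

Let $U=\|D^{-1}(\hat\theta-\theta^*)\|_\infty/K$ and $F_V(x)=\mathbb P(\|G_V\|_\infty\le xK)$. By Condition 1 and Lemma 2.1, for all fixed $x$ and $\delta>0$,
$$F_V(x-\delta)-o(1)\le\mathbb P_n(U\le x)\le F_V(x+\delta)+o(1).$$
Anderson's inequality gives $F_V\ge F$, with equality if $\Omega=V$.

All intervals cover when $U\le(1+\varepsilon)\min_jQ_j$. Since $F(1)=1-\alpha$, (2.4) follows. If $k$ is bounded, then $F(1)-F(1-\delta)\le kK\delta$ with $kK$ bounded. Letting $\delta\to0$ handles $\varepsilon=0$.

For the converse, coverage by the shortened intervals implies $U\le(1-\varepsilon)\max_jQ_j$. This event has probability at most $F(1-\varepsilon/2)+o(1)$, and Lemma A.1 applies. ∎

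### B.4 Proof of Proposition 2.4

Rescale the coordinates so that $D=I$.

(i) By the triangle inequality in $\mathbb R^n$ we may take $\rho_i=0$. Fix $j$, and write $z_i,a_i$ for the $j$-th coordinates. Put
$$x=\eta/\sqrt L,\quad \bar z_i=z_i\mathbf 1\{|z_i|\le x\},\quad\ell_i=\mathbb Ez_i^2\mathbf 1\{|z_i|>x\},\quad\zeta_i=\min\{(z_i+a_i)^2,9x^2\}.$$
Since $d(e_j)\le C$, (B.1) gives $\sum_i\ell_i\to0$ uniformly in $j$.

The variable $\min\{(\bar z_i+a_i)^2,9x^2\}$ equals $(\bar z_i+a_i)^2$ if $|a_i|\le2x$, and is at least $x^2$ otherwise. In both cases its mean is at least $\operatorname{Var}\bar z_i\ge\mathbb Ez_i^2-2\ell_i$. Replacing $\bar z_i$ by $z_i$ lowers the mean by at most $9x^2\mathbb P(|z_i|>x)\le9\ell_i$. Thus $\sum_i\mathbb E\zeta_i\ge1-o(1)$.

Fix $\delta\in(0,1/2)$. For large $n$, Chernoff's lower tail bound for variables in $[0,9x^2]$ gives
$$\mathbb P_n\big(\min_j\tilde S_{jj}\le1-2\delta\big)\le k\exp\big(-\delta^2L/(36\eta^2)\big).$$
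The right side tends to zero as $\eta\to0$, uniformly in $k$.

(ii) For $v\in\mathcal V$ let $c_i=v'a_i/d(v)$. Then $\sum_i(\mathbb E\xi_i^2+c_i^2)=v'\Gamma v/d(v)^2\le1$. Lemma A.2 and Hoeffding's inequality, respectively, give
$$\mathbb E\max_v\Big|\sum_i\big((\xi_i^\le)^2-\mathbb E(\xi_i^\le)^2\big)\Big|\le C\eta,\qquad\mathbb E\max_v\Big|\sum_ic_i(\xi_i^\le-\mathbb E\xi_i^\le)\Big|\le C\eta .$$
Expand $\sum_i(\xi_i+c_i)^2$. Under (2.1), all terms involving $\xi_i^>$ are $o_P(1)$ uniformly in $v$, by (B.1) and Cauchy–Schwarz. If instead all $a_i$ vanish, the only such random term is $\sum_i(\xi_i^>)^2$. It is nonnegative and has mean at most $2\lambda_n(\eta)^2$. The $\rho_i$ are again absorbed by the triangle inequality.

Since $\eta$ is arbitrary, in both cases there is $0\le R_n=o_P(1)$ such that
$$v'(\Gamma-\tilde S)v\le R_nd(v)^2\ \text{ for all }v\in\mathcal V,\qquad\max_j\mathbb P_n(\tilde S_{jj}>1+\delta)\to0\ \text{ for all }\delta>0.\tag{B.4}$$
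Under (2.1), the first bound also holds for the absolute value. In either case $\min_j\hat s_j\ge1-o_P(1)$.

It remains to bound $\hat K$. Fix $\delta>0$ and let $J=\{j:\tilde S_{jj}\le1+\delta\}$. Take $G\sim N(0,\Gamma)$ independent of the data and, given the data, $\tilde G\sim N(0,\tilde S)$. By independence and (B.4), the first index maximizing $|G_j|$ lies outside $J$ with conditional probability $o_P(1)$.

Apply Lemma A.3 conditionally on the data, on the index set $\{0\}\cup\{\pm e_j:j\in J\}$, to the processes $t'G$ and $t'\tilde G$. Use $H_t=t'\bar G$ from the proof of Lemma A.5, so that $\Lambda[s,t]=d(s-t)^2$. By (B.4) the hypothesis holds with $R=C(\delta+R_n)$. Hence, conditionally on the data,
$$\mathcal L\Big(\|G\|_\infty,\ \max_{j\in J}|\tilde G_j|\Big)\le C\delta^{1/6}+o_P(1).$$
Also $\max_{j\in J}|\tilde G_j|\le\sqrt{1+\delta}\,\max_{j\le k}|\tilde G_j|/\hat s_j$, and $\hat K$ is the conditional $(1-\alpha)$-quantile of the last maximum. Since $\delta$ is arbitrary, Lemma A.1 gives $\hat K/K\ge1-o_P(1)$. This proves (2.3).

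Under (2.1) we have $\max_j|\hat s_j-1|=o_P(1)$, and Lemma A.3 applies on all of $T$ in both directions. Lemma A.1 then gives $\hat K/K=1+o_P(1)$. ∎

## Appendix C: Proofs for Section 3

Fix a sequence $\mathbb P_n$ in the relevant class and scale so that $\min_i\sigma_i=1$. We first show that
$$\liminf_{n\to\infty}\mathbb P_n\big(\|D^{-1}\mathbf Au\|_\infty\le(1+\varepsilon)K\big)\ge1-\alpha\quad\text{for every }\varepsilon>0,\tag{C.1}$$
for any $\Omega\succeq V$, under either design condition.

### C.1 Proof of (C.1) under XB

Here $\Delta=0$ and $\xi_i(v)=c_iu_i$, where $c$ lies in the span of some $X[M_1\cup M_2]$ and $\|c\|\le1$. Eventually $\lfloor L\rfloor<n$, since $\omega<1$. Let $I$ index the $\lfloor L\rfloor$ largest $|c_i|$. Then $\sum_{i\in I}c_i^2\le\omega$, and $c_i^2\le2\omega/L$ for $i\notin I$.

By sub-Gaussianity, $\|\sum_{i\in I}\chi_i\xi_i^>\|_q\le C\sqrt{\omega q}$. Let $\delta_n=\max_i\mathbb P(|u_i|>\eta/\sqrt{2\omega})^{1/2}$, which tends to zero. Cauchy–Schwarz gives
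$$\sum_{i\notin I}\mathbb E|\xi_i^>|^m\le m!\,C\delta_n\big(C\sqrt{\omega/L}\big)^{m-2}.$$
By Lemma A.2, $\lambda_n(\eta)\le C(\sqrt\omega+\sqrt{\delta_n})\to0$. Theorem 2.3 gives (C.1). ∎

### C.2 Proof of (C.1) under XA

Let $w_i'$ be the rows of a matrix whose columns form an orthonormal basis of the span of $X$. Then $\sum_iw_iw_i'=I$ and $\|w_i\|^2\le h$. There is a matrix $B$ such that the $i$-th column of $\mathbf A$ is $Bw_i$. Hence $\mathbf Au=BS$ and $V=BV_0B'$, where
$$S=\sum_iu_iw_i,\qquad I\preceq V_0=\sum_i\sigma_i^2w_iw_i'\preceq CI.$$

We use Corollary 3.7 of Tropp (2012). If independent symmetric matrices $A_i$ of order at most $p$ satisfy $\mathbb Ee^{\vartheta A_i}\preceq e^{\vartheta^2B_i}$ for some $\vartheta>0$, then
$$\mathbb P\Big(\lambda_{\max}\Big(\sum_iA_i\Big)\ge x\Big)\le p\exp\Big(-\vartheta x+\vartheta^2\Big\|\sum_iB_i\Big\|\Big).$$
Let $\zeta_i$ be independent scalars, and let $F_i$ be fixed symmetric matrices with $\|\sum_iF_i^2\|\le h$. Suppose either that the $\|\zeta_i\|_{\psi_2}$ are bounded, or that the $\|\zeta_i\|_{\psi_1}$ are bounded and $\|F_i\|\le h$. In both cases the hypothesis holds for $A_i=\pm(\zeta_i-\mathbb E\zeta_i)F_i$ and $\vartheta=\sqrt{\log(2p)/h}=o(1/h)$, with $B_i$ a constant multiple of $F_i^2$. Therefore
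$$\mathbb E\Big\|\sum_i(\zeta_i-\mathbb E\zeta_i)F_i\Big\|=O\big(\sqrt{h\log(2p)}\big)\to0.\tag{C.2}$$

Fix $\eta\in(0,1)$. By Lemma A.4, $Y=\sum_iW_iu_iw_i$ has Stein matrix $\mathsf S=\sum_i\kappa(W_i)u_i^2w_iw_i'$. By (C.2), $R=\|\mathsf S-V_0\|$ satisfies $\mathbb ER\le C\eta+o(1)$. Moreover $-RV_0\preceq\mathsf S-V_0\preceq RV_0$.

Write $N(x)=\|D^{-1}Bx\|_\infty$. Apply Lemma A.3 to $(t'D^{-1}BY)_{t\in T}$, with both $G$ and $H$ distributed as $(t'G_V)_{t\in T}$. This gives
$$\mathcal L\big(N(Y),\|G_V\|_\infty\big)\le C\eta^{1/6}+o(1).$$

To return from $Y$ to $S$, write $N(S)=a'S$, where $a=B'D^{-1}t$ and $t\in T$ is a maximizer depending only on $u$. Then $\|a\|^2\le a'V_0a\le1$, and
$$N(Y)\ge a'Y=(\mathbb EW_1)N(S)+\sum_i(W_i-\mathbb EW_i)u_i\,a'w_i .$$
Conditioning on $u$ shows that the last sum has second moment at most $\eta\,\mathbb E\|\sum_iu_i^2w_iw_i'\|$. By (C.2) this is eventually at most $C\eta$. Hence (A.1) yields
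$$\mathcal L\big((1-\eta)N(S),\|G_V\|_\infty\big)\le C\eta^{1/6}+o(1).$$
Anderson's inequality gives $\mathbb P(\|G_V\|_\infty\le K)\ge1-\alpha$. Letting $\eta\to0$ proves (C.1). ∎

### C.3 Proof of Theorem 3.2

By (C.1) with $\Omega=V$, it suffices to show that $\min_M\hat\sigma_M^2\ge1-o_P(1)$. Let $\Pi_M$ project onto the span of $X[M]$ and $\mu$. Then
$$n\hat\sigma_M^2\ge\|(I-\Pi_M)y\|^2=\|u\|^2-\|\Pi_Mu\|^2,$$
and $\|u\|^2/n\to1$ in probability.

Under XA, all these spans lie in one space of dimension at most $nh+1$. So $\max_M\|\Pi_Mu\|^2=o_P(n)$.

Under XB, let $\bar m=\max_M|M|$. Take a $1/2$-net with at most $5^{\bar m+1}$ points in the unit sphere of each span. A union bound gives $\max_M\|\Pi_Mu\|^2=O_P(\bar m+L)$. Every leverage in a candidate model is at most $\omega$, so $\bar m\le n\omega$. Eventually also $\lfloor L\rfloor\le n\omega$. Thus $\bar m+L=o(n)$. ∎

### C.4 Proof of Theorem 3.3

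Let $b=(I-P)\mu$, so that $\hat u=b+u-Pu$. Put
$$\Omega_0=\sum_i(\sigma_i^2+b_i^2)w_iw_i',\qquad\Omega=B\Omega_0B',\qquad F_i=\Omega_0^{-1/2}w_iw_i'\Omega_0^{-1/2}.$$
Then $\|F_i\|\le\|w_i\|^2\le h$ and $\sum_i(1+b_i^2)F_i^2\preceq hI$. By (C.2),
$$\sum_i(b_i+u_i)^2F_i-I=\sum_i(u_i^2-\sigma_i^2)F_i+2\sum_iu_ib_iF_i$$
has norm $o_P(1)$.

Next, $\|(Pu)_i\|_{\psi_2}\le C\sqrt h$, $\sum_iF_i\preceq I$ and $\sum_i\|F_i\|\le p$. Splitting according to whether $(Pu)_i^2$ exceeds $\delta>0$ gives
$$\mathbb E\Big\|\sum_i(Pu)_i^2F_i\Big\|\le\delta+Cp\,e^{-\delta/(Ch)}=\delta+o(1).$$
By Cauchy–Schwarz for the cross terms, $\|\sum_i\hat u_i^2F_i-I\|=o_P(1)$.

Thus, for every $\delta>0$, we have $(1-\delta)\Omega\preceq\tilde S\preceq(1+\delta)\Omega$ with probability tending to one. So $\tilde S_{jj}/\Omega_{jj}\to1$ in probability, uniformly in $j$. By Anderson's inequality, $K_{1-\alpha}(\operatorname{corr}\tilde S)/K\to1$ in probability. Coverage now follows from (C.1). If $b=0$, then $\Omega=V$, which gives the statement on lengths. ∎

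### C.5 Proof of the claim in Remark 3.1

Since $k\le\bar m(ep/\bar m)^{\bar m}$, we have $\bar m+L=o(n)$. So there are $e^{o(n)}$ triples $(M_1,M_2,I)$. Each $X[M_1\cup M_2]$ has the same span as a standard Gaussian matrix $Z$ with at most $2\bar m$ columns. Let $Z_I$ consist of the rows of $Z$ in $I$. The triple contributes at most $\|Z_I\|^2/\sigma_{\min}(Z)^2$ to $\omega$.

The usual bounds on Gaussian singular values give, outside an event of probability $2e^{-\delta^2n/2}$,
$$\|Z_I\|\le\sqrt L+\sqrt{2\bar m}+\delta\sqrt n,\qquad\sigma_{\min}(Z)\ge(1-\delta)\sqrt n-\sqrt{2\bar m}.$$
Apply a union bound and the Borel–Cantelli lemma, and let $\delta\to0$. ∎

## Appendix D: Proofs for Section 4

### D.1 Proof of Theorem 4.1

Choose $t$ with $(1+\varepsilon)\sqrt{2c}<t<\sqrt{e^{2c}-1}$. In group $j$, let the observations be i.i.d. with values $\pm\sqrt{1+t^2}$ and mean $\beta_j^*\in\{-t,t\}$. The errors are bounded and have variance one. Each observation has the sign of $\beta_j^*$ with probability $q=\frac12(1+t/\sqrt{1+t^2})$.

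Give the signs of the $\beta_j^*$ the uniform prior. The posterior is a product measure, so majority vote within each group maximizes the probability of recovering all signs. By Stirling's formula, its error probability in one group is
$$\pi_m=\big(4q(1-q)\big)^{m/2}e^{o(m)}=(1+t^2)^{-m/2}e^{o(m)}.$$
Since $1+t^2<e^{2c}$, we have $p\pi_m\to\infty$. Every rule therefore recovers all signs with average probability at most $(1-\pi_m)^p\to0$.

On the other hand, $K/\sqrt m\to\sqrt{2c}$. So the intervals in the theorem's event are eventually shorter than $2t$, and on that event they identify all signs. ∎

### D.2 Proof of Proposition 4.2

(i) Let $m\sim c'\sqrt n$ with $c'=c/\log2$, and index the coordinates by $j\in\{-1,1\}^m$. With independent random signs $\chi_i$, let the $j$-th coordinate of $\sqrt n\,g_i$ be $j_i\chi_i$ for $i\le m$, and $\chi_i$ for $i>m$. Then
$$\|r\|_\infty=\Big(m+\Big|\sum_{i>m}\chi_i\Big|\Big)\Big/\sqrt n\ \Rightarrow\ c'+|Z|,\qquad Z\sim N(0,1).$$
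Replacing the signs by standard normal variables shows that $\|G_V\|_\infty\Rightarrow c'\sqrt{2/\pi}+|Z|$. The limiting coverage is thus below $1-\alpha$ for small $\varepsilon$.

(ii) Let all coordinates of all $\sqrt n\,g_i$ be independent copies of a symmetric variable $\zeta$. Take $\mathbb P(|\zeta|>x)=e^{-(x/b)^\gamma}$, with $b$ chosen to give unit variance, and let $\Omega=V=I$. Then (2.2) holds. By symmetry,
$$\mathbb P(e_j'r>2K)\ge\tfrac12\mathbb P(\zeta>2K\sqrt n)\ge\tfrac14e^{-C(nL)^{\gamma/2}}=k^{-o(1)}.$$
The coordinates are independent, so $\mathbb P(\|r\|_\infty\le2K)\to0$.

(iii) Let $L\sim n^{3/4}$ and $x=L/\sqrt n$. Take all coordinates of all $g_i$ independent. For $i\ge2$ they equal $\pm n^{-1/2}$ with equal probabilities. For $i=1$ they equal $x$ and $-x$ with probability $n/k$ each, and zero otherwise. Then (2.2) holds with $\gamma=1$. Let $a_1=-(x,\dots,x)'$, and $a_i=0$ for $i\ge2$.

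With probability tending to one, the set $J=\{j:e_j'g_1=x\}$ has between $1$ and $2n$ elements. We have $\hat s_j\le1$ on $J$ and $\hat s_j\ge x$ outside $J$. Represent $N(0,\tilde S)$ as $\sum_iZ_i\tilde g_i$ with independent standard normal $Z_i$. Outside $J$, each standardized coordinate is bounded in absolute value by $|Z_1|$ plus the modulus of a centered normal variable of variance at most $x^{-2}$. Therefore
$$\hat K\le C\big(\sqrt{\log n}+\sqrt L/x\big)=O(n^{1/8}).$$
For the first $j\in J$, however, $e_j'r=x+O_P(1)$ with $x\sim n^{1/4}$. So the coverage probability tends to zero. ∎

## References

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6.

Bachoc, F., Preinerstorfer, D. and Steinberger, L. (2020). Uniformly valid confidence intervals post-model-selection. *Ann. Statist.* 48. arXiv:1611.01043.

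Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid post-selection inference. *Ann. Statist.* 41.

Chatterjee, S. (2005). An error bound in the Sudakov–Fernique inequality. arXiv:math/0510424.

Chernozhukov, V. and Chetverikov, D. (2026). High-dimensional moderate deviations and Gaussian bootstrap over rectangles. arXiv:2612.11551.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

Deng, H. (2020). Slightly conservative bootstrap for maxima of sums. arXiv:2007.15877.

Fang, X. and Koike, Y. (2021). High-dimensional central limit theorems by Stein's method. *Ann. Appl. Probab.* 31.

Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. *Ann. Appl. Probab.* 7.

Koike, Y. (2021). Notes on the dimension dependence in high-dimensional central limit theorems for hyperrectangles. *Jpn. J. Stat. Data Sci.* 4.

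Kuchibhotla, A. K., Brown, L. D., Buja, A., George, E. I. and Zhao, L. (2018). Valid post-selection inference in assumption-lean linear regression. arXiv:1806.04119.

Kuchibhotla, A. K., Mukherjee, S. and Banerjee, D. (2018). High-dimensional CLT: Improvements, non-uniform extensions and large deviations. arXiv:1806.06153.

Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

Nourdin, I., Peccati, G. and Viens, F. (2014). Comparison inequalities on Wiener space. *Stochastic Process. Appl.* 124.

Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15.

Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

Talagrand, M. (1987). Regularity of Gaussian processes. *Acta Math.* 159.

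Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Zhilova, M. (2015). Simultaneous likelihood-based bootstrap confidence sets for a large number of models. arXiv:1506.05779.
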